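# Thermal spin-charge deconfinement in the doped Ising model: rigorous results and the transition temperature at large coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that a hole created in a thermal Ising antiferromagnet stays bound to its spinon below a temperature $T^*$ and escapes above it. We prove that both regimes exist, at infinite time and in infinite volume, for the $t$-$J_z$ model on the Bethe lattice. For every coordination number $z\ge3$ we give an explicit equation for a temperature $T_c<T_{\rm N}$, independent of $t$, below which the hole is confined. The hole escapes when $T/J_z$ and $t/J_z$ are large. At large $z$, with the standard scaling of the hopping, we locate the dynamical transition at $T_{\rm N}/T=\log z+O(1)$. This is half the temperature obtained by balancing the mean string tension against the string entropy. On the square lattice and all hypercubic lattices, we prove that the effective parton model has no confined phase at any $T>0$.

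*Introduction.–* A hole moving through an antiferromagnet leaves a string of displaced spins behind [1,2]. The energy of this string ties the charge to a spinon at its starting point. Whether this binding survives thermal fluctuations is a basic question about transport in doped Mott insulators.

Hahn, Bohrdt and Grusdt [3] simulated a hole in the square-lattice Ising antiferromagnet, using strings of about ten steps. In both the $t$-$J_z$ model and an effective parton model, they found a change from bounded to unbounded spreading at $T^*\approx0.65J_z$. They explained it by the estimate
$$T^*=\sigma(T^*)/\log(z-1),\tag{1}$$
where $\sigma$ is the mean string tension, and predicted $T^*<T_{\rm N}$ in high dimensions.

Other results point in different directions. Exact solutions exist on the Bethe lattice at $T=0$ [4] and at $z=\infty$, where confinement is lost at every $T>0$ [5]. At infinite temperature the problem has been modeled by a disordered Bethe lattice [6]. Holes restricted to a line or a ladder were found to be localized by thermal disorder [7,8], and Ref. [8] argues that this persists in two dimensions. To our knowledge, a thermal confinement-deconfinement transition of the hole has not been proved at any finite $z$.

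Here we prove it on the Bethe lattice, where the parton model is exact, and show that Eq. (1) is off by a factor of two at large $z$. Further, we determine the long-time fate of the parton model of Ref. [3] on the square lattice. Complete proofs are given in the appendices.

*Model.–* We consider
$$\hat{\mathcal H}=-t\sum_{\langle ij\rangle,\sigma}\hat{\mathcal P}\big(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm h.c.}\big)\hat{\mathcal P}+J\sum_{\langle ij\rangle}\hat S^z_i\hat S^z_j ,\tag{2}$$
where $t>0$, $J\equiv J_z>0$, and $\hat{\mathcal P}$ excludes double occupancy. The lattice is the Bethe lattice with $z\ge3$, or $\mathbb Z^d$ with $z=2d\ge4$. We write
$$K=z-1,\qquad \beta=1/T,\qquad \kappa=\beta J/4 .$$

Let $s_j=\pm1$ be the staggered spins, so that the Ising energy is $-\frac J4\sum_{\langle ij\rangle} s_is_j$. The spins are drawn from the infinite-volume Gibbs state with Néel boundary condition $s=+1$. At time $\tau=0$ the spin at the origin is removed.

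A string $x$ is a path from the origin without immediate reversals. It has length $|x|$ and endpoint $X_x$. The strings form a $z$-regular tree, rooted at the empty string $o$. Let $V_x$ be the exact change in Ising energy when the hole moves along $x$. The parton Hamiltonian of Ref. [3] is
$$H=-t\sum_{\langle xy\rangle}\big(|x\rangle\langle y|+{\rm h.c.}\big)+\sum_xV_x|x\rangle\langle x| ,\tag{3}$$
with orthonormal states $|x\rangle$. On the Bethe lattice, Eq. (3) is exactly Eq. (2) restricted to the states the hole can reach.

A hop reverses the staggered value $a$ of the spin that moves. It therefore costs
$$\delta V=\tfrac J4\,a\,S,\tag{4}$$
where $S$ is the sum of the $2K$ staggered spins currently adjacent to the bond. In particular $|\delta V|\le JK/2$.

With $\psi_\tau=e^{-iH\tau}|o\rangle$ and the thermal average $\mathbb E$, define
$$r(\tau)=\Big(\sum_x|X_x|^2|\psi_\tau(x)|^2\Big)^{1/2},\qquad \bar r(\tau)=\frac1\tau\int_0^\tau\mathbb E\,r(\tau')\,d\tau' .$$
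Thus $\mathbb E\,r$ is the rms distance of Ref. [3]. On the Bethe lattice $|X_x|=|x|$, and we call the hole

- *confined* if $\mathbb E\sup_\tau r(\tau)<\infty$;
- *deconfined* if $r(\tau)\to\infty$ almost surely and $\liminf_{\tau\to\infty}\bar r(\tau)/\tau>0$.

*Analytical results.–* On the Bethe lattice, $T_{\rm N}$ is given by $K\tanh\kappa=1$. Let $h\ge0$ be the largest solution of
$$h=K\,{\rm artanh}(\tanh\kappa\,\tanh h),\tag{5}$$
and define
$$\lambda(T)=\frac{e^{\kappa}\cosh^{K-1}h+e^{-\kappa}\rho^{K-1}}{2\rho^K},\qquad \rho=\sqrt{\cosh^2h+\sinh^2\kappa}.\tag{6}$$

**Theorem 1.** *For every $z\ge3$, the equation $K\lambda(T_c)=1$ has exactly one solution, and $0<T_c<T_{\rm N}$. For every $t$:*

*(a) If $T<T_c$, the hole is confined, and almost surely $H$ is bounded below with discrete spectrum.*

*(b) If $T>T_c$, almost surely $H$ is unbounded below.*

For $z=4$, the number $u=e^{J/2T_c}$ solves $u^4-u^3-9u^2-8u-4=0$. Hence $T_c\approx0.367J$, while $T_{\rm N}\approx0.721J$.

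Part (b) does not by itself imply transport. On trees, interference can remove all absolutely continuous spectrum even when classical escape routes exist [9]. The next two theorems establish transport. The first holds $\Delta=J\sqrt K/2t$ fixed, which is the usual scaling in high dimensions [5].

**Theorem 2.** *For every $\Delta>0$ there is a constant $L_0(\Delta)$ such that the hole on the Bethe lattice is deconfined whenever $K\lambda(T)\ge L_0(\Delta)$. Consequently, with a constant $C(\Delta)$ independent of $z$,*
$$\text{the hole is}\quad\begin{cases}\text{confined}&\text{if }\ T_{\rm N}/T>\log z+C(\Delta),\\ \text{deconfined}&\text{if }\ T_{\rm N}/T<\log z-C(\Delta).\end{cases}\tag{7}$$

**Theorem 3.** *For every $z\ge3$, the hole on the Bethe lattice is deconfined if $T/J$ and $t/J$ exceed a constant depending only on $z$.*

*Effective parton model.–* On a lattice with loops, Eq. (3) treats different strings as orthogonal, but its potential still records the loops. This is enough to destroy confinement.

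**Theorem 4.** *In the parton model on $\mathbb Z^d$, $d\ge2$, we have $\bar r(\tau)\to\infty$ for all $T,t,J>0$.*

The feature at $0.65J_z$ in this model is therefore not a transition between bounded and unbounded spreading. This is compatible with the finite-time data of Ref. [3], whose authors expected slow late-time motion in the full model from Trugman loops [10]. Theorem 4 shows that, in the parton model, thermal disorder cannot stop the spreading.

*Thermal spin-charge deconfinement.–* Equation (7) is our main result. It places the transition deep inside the Néel phase, at
$$T^*=(1+o(1))\,T_{\rm N}/\log z ,$$
for every $\Delta$.

To compare with Eq. (1), take $T=\vartheta T_{\rm N}/\log z$ and $z\to\infty$. Flipped spins are then dilute, so Eq. (4) gives $\sigma=(2+o(1))T_{\rm N}$. Equation (1) predicts confinement for all $\vartheta<2$, whereas the hole is deconfined for all $\vartheta>1$.

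The reason is that the hole escapes along atypical strings. It can trade places with a flipped spin two sites away at almost no cost. There are about $z^2e^{-2T_{\rm N}/T}$ such spins, and this number is of order $(K\lambda)^2$.

The proof turns this picture into two incompatible bounds. Current conservation and detailed balance bound the total strength of resonances between such pairs of sites by a constant. If the spectrum were purely singular, the same quantity would be at least of order $\log(K\lambda)$.

*Summary and Outlook.–* We have proved that thermal deconfinement occurs on the Bethe lattice, found its temperature at large $z$, and excluded a confined phase at $T>0$ in the square-lattice parton model.

Two questions remain open. At fixed $z$, we have not located the onset of transport, which may depend on $t$ and lie above $T_c$. Our theorems also do not decide the long-time behavior of the full model (2) on $\mathbb Z^d$, where different strings interfere.

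## Appendix A: Confinement on the Bethe lattice

Below, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

### 1. Thermal ensembles

On either lattice, let $\mathbb P_j$ be the Gibbs state reweighted by $\exp(-\kappa s_j\sum_{i\sim j}s_i)$, with $s_j$ then discarded. This is the equilibrium state with a vacancy at $j$. The post-quench ensemble has a density with respect to $\mathbb P_0$ that is bounded above and below. We may therefore prove all theorems for $\mathbb P_0$, and $\mathbb E$ now refers to it.

On the Bethe lattice, $\mathbb P_0$ generates the spins outward from the origin. A child of a spin $a$ takes the value $b$ with probability
$$P(a,b)=\frac{e^{(h+\kappa a)b}}{2\cosh(h+\kappa a)},$$
independently of its siblings, with $a=0$ at the origin.

By Eq. (4), the potential on the subtree of $v\ne o$ is determined, up to a constant, by the initial spins in that subtree. This gives a *zero-one principle*. If a property of that potential is insensitive to constants and has positive probability for one value of $s_v$, then almost surely some subtree has it. Indeed, given generation $n$, each of its vertices has an independent chance, bounded below, of having such a child.

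### 2. Transfer matrix

For $v\ne o$ put $U_v=V_v-\frac J4s_v\sum_ys_y$, where $y$ runs over the children of $v$. Then $|U_v-V_v|\le JK/4$. In a hop from $v$ to $y$, the displaced spin behind the hole has staggered value $-s_v$. Hence Eq. (4) gives
$$U_y-U_v=\tfrac J4(s_v+s_y)\sum_{y'\ne y}s_{y'},$$
with the sum over the siblings of $y$. So $U$ is a two-type branching random walk, and we use the standard method for its minimum [11].

Along a fixed string, $\mathbb E\,e^{-\theta\beta U_x}\asymp\Lambda(\theta)^{|x|}$, where $\Lambda(\theta)$ is the Perron eigenvalue of
$$M_\theta(a,b)=P(a,b)\Big[\sum_{b'}P(a,b')e^{-\theta\kappa(a+b)b'}\Big]^{K-1}.$$
Equation (5) is equivalent to $\cosh^K(h\pm\kappa)=\rho^Ke^{\pm h}$. Therefore
$$M_\theta(a,b)=\frac{e^{\kappa ab+h(b-a)}}{2\rho^K}\cosh^{K-1}\!\big(h+\kappa a-\theta\kappa(a+b)\big).$$
The map $\theta\to1-\theta$ exchanges the diagonal entries and fixes the others. It follows that
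$$\Lambda(\theta)=\Lambda(1-\theta),\qquad\Lambda(0)=1,\qquad\Lambda(\tfrac12)=\lambda .$$

### 3. Properties of λ

Put $q=\sinh\kappa/\rho$ and $\kappa_{\rm N}={\rm artanh}(1/K)$. For $\kappa\le\kappa_{\rm N}$ we have $h=0$ and $q=\tanh\kappa\le1/K$. Then
$$2\lambda=2-(1+q)\big[1-(1-q^2)^{(K-1)/2}\big],$$
which decreases strictly from 2 as $\kappa$ grows.

For $\kappa>\kappa_{\rm N}$, Eq. (5) reads $e^{2\kappa}=\sinh(h+h/K)/\sinh(h-h/K)$. Since $0<(u\coth u)'\le\tanh u$ and $\tanh$ is concave for $u>0$,
$$0<\frac{d\kappa}{dh}=\frac1{2h}\int_{h-h/K}^{h+h/K}(u\coth u)'\,du\le\frac{\tanh h}K .$$
Thus $h'(\kappa)\tanh h\ge K\ge\coth\kappa$. So $\sinh\kappa/\cosh h$ decreases, and $q\le1/K$ here too.

The term $e^{-\kappa}/2\rho$ in Eq. (6) decreases. The other term has logarithmic derivative
$$1-(1-Kq^2)\,h'\tanh h-Kq^2\coth\kappa<0 .$$
Hence $\lambda$ is continuous and strictly decreasing in $\kappa$.

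Since $(1-q^2)^{K/2}\ge\frac34$, Eq. (6) gives $\frac34\le\lambda\cosh h/\cosh\kappa\le1$. Moreover $K\kappa-2\le h\le K\kappa$, by Eq. (5), $h'\ge K$ and $K\kappa_{\rm N}\le2$. With absolute constants, therefore,
$$\lambda\asymp e^{\kappa-h}\asymp e^{-(K-1)\kappa}.\tag{A1}$$
In particular $\lambda\to0$ as $T\to0$, and $\lambda(T_{\rm N})\ge\frac34>1/K$. So $T_c$ exists, is unique, and lies below $T_{\rm N}$.

Finally, $K-1\le1/\kappa_{\rm N}\le K$ gives
$$(1-1/K)\,T_{\rm N}/T\le(K-1)\kappa\le T_{\rm N}/T .$$
With Eq. (A1), this shows that Eq. (7) follows from Theorem 1 and the first statement of Theorem 2.

### 4. Proof of Theorem 1

(a) Choose $\alpha>0$ with $K\lambda e^{\beta\alpha/2}<1$, and put $M=\sup_x(\alpha|x|-V_x)\ge0$. Then
$$\mathbb E\,e^{\beta M/2}\le C\sum_n(K\lambda e^{\beta\alpha/2})^n<\infty .$$
So $V_x\ge\alpha|x|-M$ with $\mathbb EM<\infty$. The hopping term has norm at most $zt$, so $H$ is bounded below with compact resolvent.

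Conservation of $\|H\psi_\tau\|$ gives $\|V\psi_\tau\|\le2zt$. Hence $r(\tau)\le(M+2zt)/\alpha$ at all times.

(b) The function $\log\Lambda$ is analytic, convex, nonconstant and symmetric about $\frac12$. So $b=(\log\Lambda)'(\theta)$ is positive for $\theta>\frac12$ and tends to zero as $\theta\downarrow\frac12$. Fix $\theta>\frac12$ with $K\Lambda(\theta)e^{-2\theta b}>1$.

Tilt the finite Markov chain along a string by $e^{-\theta\beta U}$. Under the tilted law, $\beta U$ has drift $-b$. Let $s_v=1$, and let $x$ be a descendant of $v$ at a large distance $n$. Applying the law of large numbers and undoing the tilt gives
$$\mathbb P\big(s_x=1,\ -2bn\le\beta(U_x-U_v)\le-bn/2\big)\ge c\,\Lambda(\theta)^ne^{-2\theta bn}.$$
For a large fixed $n$, such descendants generate a supercritical Galton-Watson process. On its survival, $\inf V=-\infty$. The zero-one principle makes this almost sure, and $\langle x|H|x\rangle=V_x$. ∎

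## Appendix B: Green's functions and transport

Unless stated otherwise, this appendix applies to Eq. (3) on both lattices.

### 1. Current conservation

Let $G_{xy}(\omega)=\langle x|(H-\omega)^{-1}|y\rangle$ with $\omega=E+i\eta$ and $\eta>0$. Let $\mu$ be the spectral measure of $|o\rangle$. For neighboring strings $v,w$, let $\Gamma_{vw}$ be the diagonal Green's function at $w$ with $v$ deleted. The standard tree identities are
$$\Gamma_{vw}^{-1}=V_w-\omega-t^2\!\!\sum_{u\sim w,\,u\ne v}\!\!\Gamma_{wu},\qquad G_{ww}^{-1}=\Gamma_{vw}^{-1}-t^2\Gamma_{wv},\qquad G_{ox}=G_{oo}\prod_{(v,w)}t\Gamma_{vw},\tag{B1}$$
where the product runs over the steps from $o$ to $x$. Define
$$Y_v=\eta+t^2\sum_{w\sim v}{\rm Im}\,\Gamma_{vw},\qquad p_{vw}=\frac{t^2\,{\rm Im}\,\Gamma_{vw}}{Y_v},\qquad\zeta_{vw}=t^2\Gamma_{vw}\Gamma_{wv}.$$
The imaginary part of the recursion reads $p_{vw}Y_v=t^2|\Gamma_{vw}|^2Y_w(1-p_{wv})$. Multiplying by the same equation with $v,w$ exchanged gives
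$$|\zeta_{vw}|^2=\frac{p_{vw}}{1-p_{vw}}\,\frac{p_{wv}}{1-p_{wv}},\qquad\text{where}\quad\sum_{w\sim v}p_{vw}\le1 .\tag{B2}$$

For almost every $E$, all $\Gamma_{vw}$ and $G_{ww}$ have finite nonzero limits as $\eta\downarrow0$, and ${\rm Im}\,G_{oo}\,dE=\pi\,d\mu_{\rm ac}$. By Eq. (B1), a positive imaginary part on one directed edge passes to every edge preceding it on a path without reversals. If $\mu_{\rm ac}=0$, the recursion shows that all $\Gamma_{vw}$ are real at almost every $E$.

We also need exponential moments. For complex $\tau$, the $n$th term in the expansion of $\psi_\tau$ in powers of $t$ has norm at most $(zt|\tau|)^ne^{(n+1)JK|\tau|/2}/n!$. The characteristic function of $\mu$ is therefore entire, and
$$\int e^{-\beta E}d\mu(E)\le C\tag{B3}$$
uniformly in the spins. The same bound holds for the spectral measures of the $\Gamma_{ow}$.

### 2. Detailed balance

Put $\mathsf m_j=\mathbb P_j\otimes e^{-\beta E}dE$, with $E$ measured from the current Ising energy. Consider a rearrangement of finitely many spins that moves the hole from $j$ to $j'$ at cost $\delta V$.

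For fixed spins outside the affected region, $\mathbb P_j$ and $\mathbb P_{j'}$ weight the interior by its Boltzmann factor. The prefactors agree, because the Gibbs state is homogeneous in the variables $s$. Hence the rearrangement, combined with $E\to E-\delta V$, maps $\mathsf m_j$ to $\mathsf m_{j'}$.

Call $\Phi(x,y;E)\ge0$ *covariant* if it depends only on the configuration seen from the hole at $x$, the path from $x$ to $y$, and $E-V_x$. Functions of the Green's functions are of this kind. Reversing all strings of length $n$ gives a weighted form of the mass transport principle [12]:
$$\int d\mathsf m_0\sum_{|x|=n}\Phi(o,x;E)=\int d\mathsf m_0\sum_{|x|=n}\Phi(x,o;E).\tag{B4}$$

For a nonrandom $\omega_0$ in the upper half-plane, define
$$\Pi(E)=\frac{{\rm Im}\,\omega_0}{\pi|E-\omega_0|^2},\qquad\langle\,\cdot\,\rangle=\mathbb E\int dE\,\Pi(E)\,(\cdot).$$
Apply Eq. (B4) to $\Phi(x,y;E)\,\Pi(E-V_y)e^{\beta(E-V_y)}$ and use $|(\log\Pi)'|\le1/{\rm Im}\,\omega_0$. If $\Phi$ vanishes unless $|V_x-V_y|\le\varepsilon$, we obtain
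$$\Big\langle\sum_{|x|=n}\Phi(x,o)\Big\rangle\le e^{\varepsilon(\beta+1/{\rm Im}\,\omega_0)}\Big\langle\sum_{|x|=n}\Phi(o,x)\Big\rangle .\tag{B5}$$
The same holds with the arguments exchanged.

### 3. Singular spectrum forces resonances

Fluctuation and resonance arguments for delocalization on trees are due to Aizenman, Sims and Warzel [13,14]. Their theorems do not cover our potential, which is discrete, unbounded and correlated along entire strings. We obtain resonances by averaging over energy, using the classical link between real boundary values, Cauchy distributions and Brownian motion [15].

**Lemma 1.** *Let $f$ be a positive constant times a product of at most four functions $\Gamma_{vw}$. Suppose $f$ has real boundary values almost everywhere and ${\rm Im}f(\omega_0)\ne0$. Let $\xi$ be a Cauchy variable with center ${\rm Re}f(\omega_0)$ and width $|{\rm Im}f(\omega_0)|$. Then:*

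*(a) $\int\Pi\,\big|\log|f|\big|\,dE\ge\mathbf E\big|\log|\xi|\big|$.*

*(b) If $0<b\le\min(|{\rm Im}f(\omega_0)|,\ell)$, then $\int\Pi\,\min(|f|,\ell)\,dE\ge\frac14e^{-2\pi}\,b\log(\ell/b)$.*

*Proof.* Run a Brownian motion from $\omega_0$ until it reaches the real axis. Its exit point has density $\Pi$, and $f$ converges along the path to its boundary value.

Write $\log f=F+iW$ with $0<W<4\pi$. Along the path, $W$ is a bounded martingale. The local martingale $F$ has the same quadratic variation, so it is bounded in $L^2$.

Stop when $f$ first becomes real, which happens at the exit time at the latest. By conformal invariance, the stopped value of $f$ has the law of $\xi$. Given the stopped path, the remaining increment of $F$ has mean zero. Its variance equals that of the remaining increment of $W$, which is at most $4\pi^2$.

Jensen's inequality gives (a). By Cantelli's inequality, the increment exceeds $-2\pi$ with probability at least $\frac12$. For $u\ge b$ we have $\mathbf P(|\xi|>u)\ge\frac2\pi\arctan(b/u)\ge b/2u$. Integrating over $b\le u\le\ell$ gives (b). ∎

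### 4. From spectrum to transport

The next argument is related to that of Ref. [16] for independent potentials. We work at $\eta=0$.

Let $\tilde Y_x=t^2\sum_y{\rm Im}\,\Gamma_{xy}$, summed over the children of $x$. Let $I_x$ be the second largest of the $z$ numbers $t^2\,{\rm Im}\,\Gamma_{xy}$ with $y\sim x$. Then $I_x\le\tilde Y_x$, and $I_x$ does not refer to the root.

At energies with ${\rm Im}\,G_{oo}>0$, grow a random string $x_0=o,x_1,\dots$ by stepping from $x$ to its child $y$ with probability $t^2\,{\rm Im}\,\Gamma_{xy}/\tilde Y_x$. Call its law $\mathbf P_E$. Induction with Eq. (B1) gives
$$|G_{ox}|^2\,\tilde Y_x={\rm Im}\,G_{oo}\;\mathbf P_E(x_{|x|}=x).\tag{B6}$$
Define
$$Q_n(R)=\mathbb E\int e^{-\beta E}\,\mathbf P_E(|X_{x_n}|\le R)\,d\mu_{\rm ac}(E),$$
which is bounded by Eq. (B3).

**Lemma 2.** *If $I_o>0$ on a set of positive $\mathsf m_0$-measure, there are $c,C>0$ such that, for all $\tau,R,N>0$,*
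$$c\le\Big(\frac C\tau\sum_{n\le N}Q_n(R)\Big)^{1/2}+\frac{\bar r(\tau)}R+\frac{zt\tau}N .\tag{B7}$$

*Proof.* Let $\mathcal S=\{E:e^{-\beta E}I_o\ge\delta\}$ and $\varphi=1_{\mathcal S}(H)P_{\rm ac}|o\rangle$. For small $\delta$, we have $\mathbb E\|\varphi\|^2>0$. With $\varphi_\tau=e^{-iH\tau}\varphi$, Plancherel's theorem gives
$$\int_{\mathbb R}|\varphi_\tau(x)|^2d\tau=\frac2\pi\int_{\mathcal S}|{\rm Im}\,G_{ox}|^2dE\le\frac2{\pi\delta}\int e^{-\beta E}I_o|G_{ox}|^2dE .$$
Sum over $|x|=n$ with $|X_x|\le R$, and average. Equation (B4) replaces $I_o$ by $I_x$, so Eq. (B6) bounds the result by $2Q_n(R)/\delta$.

Let $B=\{x:|x|\le N,\ |X_x|\le R\}$. Since $\|[H,|x|]\|\le zt$, we have $\||x|\psi_\tau\|\le zt\tau$. Hence
$$\|\varphi\|^2=\langle\varphi_\tau|\psi_\tau\rangle\le\|1_B\varphi_\tau\|+\frac{r(\tau)}R+\frac{zt\tau}N .\tag{B8}$$
Average over spins and time, and apply the Cauchy-Schwarz inequality to the first term. ∎

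**Lemma 3.** *On the Bethe lattice, if $\mu_{\rm ac}\ne0$ with positive probability, the hole is deconfined.*

*Proof.* For some value $a$, the subtree of a vertex with spin $a$ has, with positive probability, ${\rm Im}\,\Gamma>0$ on a set of energies of positive measure. The zero-one principle and Eq. (B1) give $\mu_{\rm ac}\ne0$ almost surely.

Use Eq. (B8) with $\varphi=P_{\rm ac}|o\rangle$ and $N=\infty$. The set $B$ is finite, so $\|1_B\varphi_\tau\|\to0$ by the Riemann-Lebesgue lemma. As $R$ is arbitrary, $r(\tau)\to\infty$.

Given that all neighbors of the origin have spin $a$, the functions $\Gamma_{ow}$ are independent and identically distributed. So $I_o>0$ on a set of positive measure. Also $Q_n(R)=0$ for $n>R$. Equation (B7), with $N\to\infty$ and $R$ a small multiple of $\tau$, gives $\liminf\bar r(\tau)/\tau>0$. ∎

## Appendix C: Deconfinement on the Bethe lattice

By Lemma 3, it suffices to assume that $\mu_{\rm ac}=0$ almost surely and reach a contradiction. Under this assumption Lemma 1 applies.

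### 1. Proof of Theorem 2

Choose units with $t^2K=1$, so that $JK/2=\Delta$. Put $L=K\lambda\ge1$. Constants depend only on $\Delta$. We will show that $L\le C$.

By Eq. (A1), $\kappa$ is bounded, and
$$P(a,-1)\asymp\lambda^2,\qquad\beta\lambda=2K\kappa\lambda/\Delta\le C,\qquad1/K\le\lambda .\tag{C1}$$

*Step 1: the potential near a flipped spin.* Fix a two-step path $o,w,u$. Condition on $s_w=1$ and $s_u=-1$, an event of probability at least $c\lambda^2$. Write $\|\cdot\|_2$ for the conditional root mean square.

Cutting the two bonds leaves three trees, rooted at $o$, $w$ and $u$. At depth $n$, put $V^0=n\Delta$ in the trees of $o$ and $u$, and $V^0=(n+1)\Delta$ in the tree of $w$.

In any outward hop, at most three of the $2K$ spins in Eq. (4) are displaced or conditioned. Each of the others equals $-1$ with probability at most $C\lambda^2$. So does the hopping spin, except in the hop $w\to u$. By Minkowski's inequality, $\|\delta V-\Delta\|_2\le C\lambda$ for all hops but that one, for which $\|\delta V+\Delta\|_2\le C\lambda$. Hence
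$$\|V_x-V^0_x\|_2\le C\lambda(n+1).\tag{C2}$$

Call two sites $x,y$ with a common neighbor $m$ *partners* if $|V_x-V_y|\le C_1\lambda$ and, with the hole at $m$, the following hold:

- both $x$ and $y$ carry staggered spin $-1$;
- at most $C_1L$ neighbors of $m$ carry staggered spin $-1$.

This relation is symmetric and covariant. For $m=w$, the conditional mean of the number of such neighbors is at most $2+CK\lambda^2\le CL$. By Eq. (C2) and Markov's inequality, we can fix $C_1$ so that $o$ and $u$ are partners with conditional probability at least $\frac34$.

*Step 2: one complex energy.* Let $\gamma_o,\gamma_w,\gamma_u$ be the root Green's functions of the three trees. By Eq. (B1),
$$\chi_u:=\zeta_{ow}\zeta_{wu}=\frac{K^{-2}\gamma_o\gamma_u\gamma_w^2}{(1-\gamma_w\gamma_o/K)(1-\gamma_w\gamma_u/K)} .$$
We claim that there is a nonrandom $\omega_0$ with ${\rm Im}\,\omega_0\ge c\lambda$ such that, with conditional probability at least $\frac34$,
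$$|{\rm Im}\,\chi_u(\omega_0)|\ge c/L^2 .\tag{C3}$$

Let $\mathsf J$ be the Jacobi matrix on $n\ge0$ with diagonal $n\Delta$ and off-diagonal entries $-1$. This is the $T=0$ string Hamiltonian at $z=\infty$, and its spectrum is discrete. Let $E_0$ be its lowest eigenvalue and $g$ its Green's function at $n=0$. Then $g(E_0-\Delta)>0$, and $g(\omega)=Z/(E_0-\omega)+O(1)$ near $E_0$, with $Z>0$.

Take $\omega_0=E_0+\epsilon e^{i\pi/4}$ with $\epsilon=A\lambda$, where $A$ is large and $\epsilon$ is small. Define
$$f=(\mathsf J-\omega_0)^{-1}|0\rangle\ \text{ for the trees of }o,u,\qquad f=(\mathsf J+\Delta-\omega_0)^{-1}|0\rangle\ \text{ for the tree of }w .$$
The equation for $f$ shows that $\|(n+1)f\|$ is at most $C/\epsilon$ in the first case and at most $C$ in the second.

Lift $f$ to the tree by $F(x)=K^{-n/2}f_n$. If $H'$ is the restriction of $H$ to that tree, then
$$(H'-\omega_0)F=|{\rm root}\rangle+(V-V^0)F .$$
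For the tree of $w$, whose root lacks one child, there is an additional term $K^{-1}f_1|{\rm root}\rangle$. By Eq. (C2), the error terms have mean norm at most $C\lambda\|(n+1)f\|$. Applying the resolvent, whose norm is at most $\sqrt2/\epsilon$, gives the conditional bounds
$$\mathbb E|\gamma_{o,u}-g(\omega_0)|\le\frac C{A\epsilon},\qquad\mathbb E|\gamma_w-g(\omega_0-\Delta)|\le\frac CA .$$
Since $K\epsilon=AL\ge A$, Markov's inequality shows that, with conditional probability at least $\frac34$,
$$\chi_u(\omega_0)=-i\,\frac{Z^2g(E_0-\Delta)^2}{A^2L^2}\,\big[1+O(A^{-1}+A\lambda)\big].$$
Fix $A$ large and then $\lambda_0$ small. This proves Eq. (C3) for $\lambda\le\lambda_0$.

For $\lambda>\lambda_0$, take $\omega_0=A'e^{i\pi/8}$ with a large constant $A'$. Each of the three functions satisfies
$$|\omega_0\gamma+1|\le\frac{\|H'|{\rm root}\rangle\|}{{\rm Im}\,\omega_0}\le\frac C{A'} .$$
So $\chi_u(\omega_0)=-iK^{-2}A'^{-4}[1+O(1/A')]$. Equation (C3) follows because $K^{-2}\ge\lambda_0^2/L^2$.

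*Step 3: lower bound.* Consider, at $\eta=0$,
$$\mathcal N=\Big\langle\sum_{u\text{ partner of }o}\min(|\chi_u|,1/L)\Big\rangle .$$
Each of the $zK$ sites $u$ is a partner satisfying Eq. (C3) with probability at least $c\lambda^2$. Lemma 1(b) gives
$$\mathcal N\ge c\,K^2\lambda^2\,L^{-2}\log L=c\log L .$$

*Step 4: upper bound.* For $\eta>0$, Eq. (B2) gives $|\chi_u|^2=\Phi_{ou}\Phi_{uo}$, where
$$\Phi_{ou}=\frac{p_{ow}}{1-p_{ow}}\cdot\frac{p_{wu}}{1-p_{wo}} .$$
For fixed $w$, the second factor sums over $u$ to at most 1. The neighbors $w$ with $p_{ow}\le\frac12$ therefore contribute at most 2 to $\sum_u\Phi_{ou}$. At most one neighbor has $p_{ow}>\frac12$, and at most $C_1L$ partners lie behind it. Hence
$$\sum_{u\text{ partner of }o}\min(\Phi_{ou},1/L)\le2+C_1 .$$

Apply Eq. (B5) with $\varepsilon=C_1\lambda$. Its prefactor is bounded, by Eq. (C1) and ${\rm Im}\,\omega_0\ge c\lambda$. So the corresponding sum with $\Phi_{uo}$ has average at most $C$. Since $|\chi_u|\le\max(\Phi_{ou},\Phi_{uo})$, letting $\eta\downarrow0$ gives $\mathcal N\le C$.

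Steps 3 and 4 contradict each other once $L\ge L_0(\Delta)$. ∎

### 2. Proof of Theorem 3

Constants now depend only on $z$. For $\eta>0$ put $y_{vw}=\log[Kp_{vw}/(1-p_{vw})]$. By Eq. (B2),
$$\log|K\zeta_{vw}|=\tfrac12(y_{vw}+y_{wv}).$$
Write $p_1,\dots,p_z$ for the $p_{ow}$, and define
$$D=-\sum_wy_{ow}=\sum_i\log\frac{1-p_i}{K(\prod_{j\ne i}p_j)^{1/K}} .$$
Each term in the last sum is nonnegative, by the inequality of arithmetic and geometric means. Since $z\ge3$, $D$ vanishes only if all $p_i=1/z$.

Some index other than that of the smallest $p_i$ has $p_i\le\frac12$. Its term gives $D\ge K^{-1}\log(1/p_{\min})-\log2K$. On the other hand, $|y_{ow}|\le\log(K/p_{\min})$. Let $b=\mathbf E|\log|\xi||>0$ for a standard Cauchy variable $\xi$. These bounds and compactness give a constant $C_2$ with
$$\sum_w|y_{ow}|\le b+C_2D .\tag{C4}$$

At $J=0$ we have $K\zeta=i$ at $\omega=-t\sqrt{2K}+i0$. Given $\delta>0$, fix $\omega_0/t$ close to this point, and then take $J/t$ and $J/T$ small. This ensures two things:

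- The prefactor in Eq. (B5) for $n=1$ is at most $1+\delta$.
- For every spin configuration, $|K\zeta_{ow}(\omega_0)-i|\le\delta/2$. This follows from the resolvent identity, because $|V_x|\le JK|x|/2$ and the free resolvent vector has exponentially small norm on distant generations.

Put $W=\langle\sum_w|y_{ow}|\rangle$. It is finite, since Eq. (B1) gives $|y_{ow}|\le C_\eta+2\log(1+|E|)$. For small $\eta$, the Poisson formula gives $\langle\log|K\zeta_{ow}|\rangle\ge-\delta$. Applying Eq. (B5) to the positive and negative parts of $y$, we find
$$-z\delta\le\Big\langle\sum_w\log|K\zeta_{ow}|\Big\rangle\le-\langle D\rangle+\delta W .$$
With Eq. (C4), this gives $W\le b+C_2\delta(z+W)$. Hence $W\le\frac32b$ for small $\delta$. By Eq. (B5) and Fatou's lemma, the boundary values satisfy
$$\Big\langle\sum_w\big|\log|K\zeta_{ow}|\big|\Big\rangle\le2b .$$
Lemma 1(a) bounds the left side below by a quantity that tends to $zb\ge3b$ as $\delta\to0$. This is a contradiction. ∎

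## Appendix D: The parton model on hypercubic lattices

Here we prove Theorem 4.

### 1. Plaquettes produce extended states

Let $\mathcal G$ be the graph of physical configurations reachable by the hole, with hops as edges. The string tree is its universal cover, and $V$ is a function on $\mathcal G$. So $\Gamma_{vw}$ depends only on the corresponding directed edge of $\mathcal G$. Cycles are known to constrain the spectrum on covers of finite graphs [17], and we use them in a similar spirit.

Circling a plaquette three times restores the configuration. Let $m(\omega)$ be the product of $t\Gamma$ over these twelve hops, starting at the origin. For the string $x$ consisting of $k$ repetitions, $G_{ox}=G_{oo}m^k$. Square summability forces $|m|<1$ in the upper half-plane.

The function $m$ is nonzero and tends to zero as $\omega\to i\infty$. A bounded analytic function with real boundary values is constant. So $m$ is nonreal on a set of energies of positive measure, and at these energies some $\Gamma$ has positive imaginary part.

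After any hop, the hole can circle three times a plaquette that avoids the last bond, and then undo the hop. This reverses a hop without an immediate reversal. Every directed edge of $\mathcal G$ can therefore be reached from every other one by a path without reversals.

It follows that, at almost every energy, either all ${\rm Im}\,\Gamma$ are positive or none is. Call the energies of the first kind *conducting*. They have positive measure for every configuration, so Lemma 2 applies.

### 2. An invariant measure

At conducting energies, the random string of Appendix B.4 defines a Markov chain. Its state consists of the configuration (including the hole position), the energy $E$, and the last hop. Chains of this type appear in Ref. [18]. Give a state with last hop $v\to w$ the weight
$$\mathsf c_{vw}=t^4|G_{ww}|^2\,{\rm Im}\,\Gamma_{wv}\sum_{u\sim w,\,u\ne v}{\rm Im}\,\Gamma_{wu}=\frac{t^2\,{\rm Im}\,\Gamma_{vw}\,{\rm Im}\,\Gamma_{wv}}{|1-\zeta_{vw}|^2}=\mathsf c_{wv}.$$
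The weight passing from $(v,w)$ to $(w,u)$ is $t^4|G_{ww}|^2\,{\rm Im}\,\Gamma_{wv}\,{\rm Im}\,\Gamma_{wu}$. Its sum over $v\ne u$ is $\mathsf c_{uw}=\mathsf c_{wu}$. Hops preserve $\sum_j\mathsf m_j$, so the measure $\nu=\mathsf c\sum_j\mathsf m_j$ is invariant.

Each hole position has finite $\nu$-measure. This follows from Eq. (B3) and
$$\mathsf c_{vw}\le\min\big(1,\ t^2\,{\rm Im}\,\Gamma_{wv}\,{\rm Im}\,G_{ww}\big)\le\tfrac t2\big({\rm Im}\,\Gamma_{wv}+{\rm Im}\,G_{ww}\big).$$

The transition operator $\mathsf T$ is a contraction on $L^2(\nu)$. By the mean ergodic theorem,
$$\frac1N\sum_{n<N}\mathsf T^n1_{\{|X|\le R\}}\longrightarrow f\quad\text{in }L^2(\nu),\qquad\mathsf Tf=f\ge0 .$$
The mean squared change of $f$ in one step is $2\|f\|^2-2(f,\mathsf Tf)=0$. All hops without reversal have positive probability, and they connect all directed edges. So, almost everywhere, $f$ is independent of the last hop and invariant under every finite sequence of hops.

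### 3. The limit vanishes

Fix $\varepsilon,E_1>0$. Let $\mathcal A_j$ be the set of conducting pairs (configuration, $E$) with the hole at $j$, $|E|\le E_1$ and $f>\varepsilon$.

Since $f\in L^2(\nu)$, we have $\nu(\mathcal A_j)\to0$ as $|j|\to\infty$. On conducting pairs with $|E|\le E_1$, the measure $\mathsf m_j$ is finite and absolutely continuous with respect to $\nu$, uniformly in $j$ by translation invariance. Hence $\mathsf m_j(\mathcal A_j)\to0$.

Now exchange a hole at $i$ with the physical spin at a distant site $j$. A finite sequence of hops achieves this. Indeed, closed walks of the hole in a large box generate all even permutations of the spins, by the solution of the generalized fifteen puzzle [19]. The parity can be corrected by exchanging two equal spins.

The exchange costs no energy if the physical spins adjacent to $i$ and to $j$ have the same sum. Call this event $\mathcal B_j$. The exchange then maps $\mathcal A_i\cap\mathcal B_j$ into $\mathcal A_j$ and preserves the measure.

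Given all spins other than the neighbors of $j$, the event $\mathcal B_j$ has probability at least $c>0$, because $T>0$. Approximating $\mathcal A_i$ by sets that depend on $E$ and finitely many spins gives
$$c\,\mathsf m_i(\mathcal A_i)\le\liminf_{|j|\to\infty}\mathsf m_i(\mathcal A_i\cap\mathcal B_j)\le\lim_{|j|\to\infty}\mathsf m_j(\mathcal A_j)=0 .$$
As $i$, $\varepsilon$ and $E_1$ are arbitrary, $f=0$.

### 4. Conclusion

The measure defining $Q_n$ is finite, and after the first hop it is absolutely continuous with respect to $\nu$. Bounded convergence gives $N^{-1}\sum_{n\le N}Q_n(R)\to0$ for every $R$.

In Eq. (B7), put $N=A\tau$, let $\tau\to\infty$, and then let $A\to\infty$. This yields $\liminf\bar r(\tau)\ge cR$ for every $R$, with $c$ independent of $R$. ∎
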